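\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[Typical Bohnenblust--Hille ratios: short proofs]
{Typical Bohnenblust--Hille Ratios via a Determinant and a Second Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bohnenblust--Hille ratio of an $m$-homogeneous polynomial is the
$\ell_{2m/(m+1)}$-norm of its coefficients divided by its supremum norm.
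Pellegrino and Teixeira showed that, on the coefficient sphere of any monomial
support, this ratio exceeds $1$ with probability $O(m^{-2}\log m)$. They also
found its typical size on the full complex, real and multilinear spaces. We give
short proofs of all six of their main theorems and improve the first bound to
$O(m^{-2})$. A linear change of variables bounds the measure of the nearly flat
polynomials, and one second moment computation serves for every space. The
Brascamp--Lieb and Slepian inequalities and all packing constructions are
avoided.
\end{abstract}

\maketitle

\section{Introduction}

In their solution of Bohr's problem on Dirichlet series, Bohnenblust and Hille
\cite{BH} proved that the supremum of an $m$-homogeneous polynomial on the
polydisc dominates the $\ell_{2m/(m+1)}$-norm of its coefficients, up to a
factor depending only on $m$. That factor was shown to be at most exponential in
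\cite{DFOOS}, subexponential in \cite{BPS}, and at most polynomial in
\cite{PTgrowth}.

These are statements about the worst polynomial. Pellegrino and Teixeira
\cite{PT} asked what happens for most polynomials, and answered with the six
theorems below. We know of no proofs other than theirs. Our purpose is to give
simpler ones, without using any result of \cite{PT}.

Let
\[
 \M_{m,n}:=\{\alpha\in\mathbb N_0^n:|\alpha|=m\},\qquad q_m:=\frac{2m}{m+1},
 \qquad m\ge2.
\]
A \emph{support} is a nonempty set $\Lambda\subseteq\M_{m,n}$. For
$0\ne a\in\CC^\Lambda$ write
\[
 P_a(z):=\sum_{\alpha\in\Lambda}a_\alpha z^\alpha,\qquad
 R_m(a):=\frac{\|a\|_{q_m}}{\|P_a\|_\infty},
\]
with the supremum taken over the unit polydisc, or equivalently over $\TT^n$.
Let $\mu_\Lambda$ be the uniform probability measure on the sphere
$\{\|a\|_2=1\}$ of $\CC^\Lambda$, and let $\mu_{m,n}:=\mu_{\M_{m,n}}$.

\begin{mainthm}\label{A}
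There is an absolute constant $C$ such that, for all $m\ge2$, all $n$ and all
supports $\Lambda\subseteq\M_{m,n}$,
\[
 \mu_\Lambda\{R_m>1\}\le\frac{C}{m^2}.
\]
For any supports $\Lambda_m\subseteq\M_{m,n_m}$, almost every sequence
$(a^{(m)})$ with respect to $\bigotimes_m\mu_{\Lambda_m}$ satisfies
$R_m(a^{(m)})\le1$ for all large $m$. The threshold $1$ cannot be lowered.
\end{mainthm}

The bound in \cite[Theorem~A]{PT} is $Cm^{-2}\log m$. The other five statements
have the same content and the same letters as in \cite{PT}.

\begin{mainthm}\label{B}
For supports $\Lambda_m\subseteq\M_{m,n_m}$, we have $R_m\to0$ in
$\mu_{\Lambda_m}$-measure if and only if $|\Lambda_m|\to\infty$.
\end{mainthm}

\begin{mainthm}[The full polynomial space]\label{C}
Put $N_{m,n}:=\binom{m+n-1}{m}$,
$H_{m,n}:=\frac{n-1}2\log(m+m^2/n)$ and
$\widetilde R_m:=H_{m,n}^{1/2}N_{m,n}^{-1/(2m)}R_m$. As $m\to\infty$, uniformly
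in $n\ge2$:
\begin{enumerate}
\item[(i)] $\widetilde R_m\to1$ in $\mu_{m,n}$-measure;
\item[(ii)] $\log\mu_{m,n}\{\widetilde R_m<y\}=-(y^{-2}-1+o(1))H_{m,n}$ for each
fixed $0<y<1$.
\end{enumerate}
In particular, $\sqrt{\log m}\,R_m\to(n-1)^{-1/2}$ in measure when $n\ge2$ is
fixed.
\end{mainthm}

For real coefficients, define $R_m^\RR$ in the same way using the supremum
$\|P_a\|_{\infty,\RR}$ over $[-1,1]^n$. Let $\mu^\RR_{m,n}$ be the uniform
probability measure on the unit sphere of $\RR^{\M_{m,n}}$.

\begin{mainthm}[The real case]\label{D}
We have $R_m^\RR\to0$ in $\mu^\RR_{m,n_m}$-measure if and only if
$n_m\to\infty$. For fixed $n\ge1$ and $\varepsilon>0$ there are
$0<c_{n,\varepsilon}<C_{n,\varepsilon}<\infty$ such that
$\mu^\RR_{m,n}\{c_{n,\varepsilon}\le R_m^\RR\le C_{n,\varepsilon}\}\ge1-\varepsilon$
for all large $m$.
\end{mainthm}

\begin{mainthm}\label{E}
If $n_m/m\to1$, then $\sqrt{m\log m}\,R_m\to2\sqrt2$ in $\mu_{m,n_m}$-measure.
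\end{mainthm}

For an $m$-linear form $T_a$ on $(\CC^n)^m$ with coefficients $a\in\CC^{n^m}$,
put $R^{\mathrm{ML}}_{m,n}(a):=\|a\|_{q_m}/\|T_a\|$, where $\|T_a\|$ is the
supremum of $|T_a|$ on the product of the unit polydiscs.

\begin{mainthm}\label{F}
For fixed $n\ge2$, we have
$\sqrt{m\log m}\,R^{\mathrm{ML}}_{m,n}\to\sqrt{2n/(n-1)}$ in measure on the unit
sphere of $\CC^{n^m}$.
\end{mainthm}

\subsection*{Proof architecture}
Theorems~\ref{A} and~\ref{B} are proved by the end of Section~\ref{sec:B}.
Three ideas account for most of the simplification.

\emph{A determinant.} If $|\Lambda|^{1/m}$ is close to $1$, then $R_m(a)>1$
forces $|P_a|$ to be nearly constant. Lemma~\ref{lem:flat} bounds the measure of
such polynomials by using $|\Lambda|$ values of $P_a$ as coordinates. It replaces
the two Brascamp--Lieb estimates, the extreme Fourier coefficient, the Gaussian
product estimate and the conditioning in \cite{PT}. It also removes the
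logarithm.

\emph{A second moment.} Lemma~\ref{lem:second} bounds a Gaussian supremum from
below through the measure of a level set. It replaces the four packing
constructions of \cite{PT} and the uses of Slepian's inequality that follow them.

\emph{A count.} The hypothesis of Lemma~\ref{lem:second} is checked on the torus
by counting decompositions of a multi-index. For the full space this works for
all $n\ge2$ at once. In \cite{PT} that step uses a Cauchy integral and a grid of
phases when $n\ge(\log m)^2$, and the Brascamp--Lieb inequality otherwise.

The main outside tool is Gaussian concentration. We also use Stirling's formula
and, for Theorem~\ref{D}, the inequalities of Hoeffding and L\'evy. Our
intermediate bound for large supports is weaker than the doubly exponential one
in \cite{PT}, but it suffices for the theorems.

Several ingredients are borrowed. From \cite{PT} we keep the Gaussian model, the
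reduction to flat polynomials, the role of the set where the covariance is large,
the count $k^{mk}$, the centering and chaining in the upper estimate, and the use
of sign vectors in the real case. The measure in Lemma~\ref{lem:flat} is a
determinantal process \cite{HKPV}. Its normalizing identity is familiar in convex
geometry \cite{Piv,FNZ}, and the argument can be read as an elementary substitute
for the geometric Brascamp--Lieb inequality. Second moments were applied to
maxima of random polynomials by Salem and Zygmund \cite{SZ} and Hal\'asz
\cite{Hal}. Upgrading a weak second moment bound by concentration is a device of
Frieze \cite{Fr}; here it gives a form of Sudakov's minoration.

\section{Notation and preliminaries}

Throughout, $N:=|\Lambda|$, and $\nu$ is the Haar probability measure on $\TT^n$.
Parseval's identity and H\"older's inequality give
\begin{equation}\label{eq:basic}
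 \int|P_a|^2\,d\nu=\|a\|_2^2,\qquad
 \|a\|_2\le\|a\|_{q_m}\le N^{1/(2m)}\|a\|_2 .
\end{equation}

Let $g\in\CC^\Lambda$ have independent standard complex Gaussian coordinates, so
that $\Prob\{|g_\alpha|>u\}=e^{-u^2}$. Define
\[
 X(z):=\frac{P_g(z)}{\sqrt N},\qquad
 K(z):=\frac1N\sum_{\alpha\in\Lambda}z^\alpha,\qquad
 S:=\max_{\TT^n}|X|,\qquad
 U:=\frac{\|g\|_{q_m}}{N^{1/q_m}}.
\]
Each $X(z)$ is a standard complex Gaussian variable, and
$\E X(z)\overline{X(w)}=K(z\overline w)$. Homogeneity gives
$S=\max_{\TT^n}\re X$. Since $g/\|g\|_2$ has law $\mu_\Lambda$, the law of $R_m$
under $\mu_\Lambda$ is that of
\begin{equation}\label{eq:ratio}
 R_m(g)=N^{1/(2m)}\,\frac US .
\end{equation}

In this normalization, Gaussian concentration \cite[Theorem~5.6]{BLM} says that
every $\ell$-Lipschitz function $f:\CC^\Lambda\to\RR$ satisfies
\begin{equation}\label{eq:conc}
 \Prob\{f(g)-\E f(g)\ge t\}\le e^{-t^2/\ell^2}\qquad(t\ge0).
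\end{equation}
It applies equally to $-f$. By \eqref{eq:basic}, $U\le\|g\|_2/\sqrt N$. Hence the
norm $U$ is $N^{-1/2}$-Lipschitz, $\E U\le1$, and
\begin{equation}\label{eq:U}
 \Prob\{U>2\}\le e^{-N}.
\end{equation}

\section{Coefficient-sphere estimates}

\subsection{Nearly flat polynomials}

\begin{lemma}\label{lem:flat}
For every support $\Lambda$ and every $0<\varepsilon\le1$,
\[
 \mu_\Lambda\{\|P_a\|_\infty^2\le1+\varepsilon\}\le\frac9N\,(9\varepsilon)^{N-1}.
\]
\end{lemma}

\begin{proof}
For points $z_1,\dots,z_N\in\TT^n$, let $M:=(z_i^\alpha)_{i\le N,\,\alpha\in\Lambda}$.
Fix any one of the points. As a function of the others, $\det M$ is a sum of $N!$
distinct characters with unimodular coefficients. By Parseval,
\[
 d\lambda:=\frac{|\det M|^2}{N!}\,d\nu(z_1)\cdots d\nu(z_N)
\]
is therefore a probability measure under which each $z_i$ has law $\nu$.

Put $r:=1+\varepsilon$ and $\eta:=r^2-1\le3\varepsilon$, and define
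\[
 \mathcal E:=\{a\in\CC^\Lambda:\|a\|_2\ge1,\ \|P_a\|_\infty\le r\},\qquad
 f(w):=e^{(|w|^2-1)/\eta}\,\mathbf 1_{\{|w|\le r\}}\quad(w\in\CC).
\]
Then $\int_\CC f=\pi\int_0^{r^2}e^{(s-1)/\eta}\,ds\le\pi e\eta$. For
$a\in\mathcal E$, Jensen's inequality and \eqref{eq:basic} give
\[
 \int\prod_{i=1}^Nf(P_a(z_i))\,d\lambda\ge e^{N(\|a\|_2^2-1)/\eta}\ge1 .
\]
Integrate this in $a$ and exchange the integrals. The linear map
$a\mapsto(P_a(z_i))_{i\le N}$ has real Jacobian $|\det M|^2$, so changing
variables wherever $\det M\ne0$ gives
\[
 \vol(\mathcal E)\le\frac1{N!}\Bigl(\int_\CC f\Bigr)^N\le\frac{\pi^N}{N!}(9\varepsilon)^N .
\]
Let $\mathcal F$ be the subset of the sphere in the statement. Then $\mathcal E$
contains $\{sa:a\in\mathcal F,\ 1\le s\le\sqrt r\}$. The unit ball of $\CC^N$ has
volume $\pi^N/N!$, so
\[
 \vol(\mathcal E)\ge\frac{\pi^N}{N!}(r^N-1)\,\mu_\Lambda(\mathcal F)
 \ge\frac{\pi^N}{N!}\,N\varepsilon\,\mu_\Lambda(\mathcal F).
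\]
The two volume bounds prove the lemma.
\end{proof}

\subsection{Level sets and Gaussian maxima}

For a closed subgroup $G$ of $\TT^n$ with Haar probability measure $\nu_G$, put
$S_G:=\max_G\re X$. This is a $1$-Lipschitz function of $g$. Only
Section~\ref{sec:real} uses a group other than $\TT^n$, for which $S_G=S$.

\begin{lemma}\label{lem:second}
Suppose that $\nu_G\{|K|>\rho\}\le e^{-h}$, where $h>0$ and $0<\rho<1$. Then
\begin{align}
 \Prob\{S_G>u\}&\ge\exp\bigl(-(u^2-h)-2\rho u^2-4u-5\bigr)\qquad(u\ge\sqrt h),
 \label{eq:tail}\\
 \E S_G&\ge\sqrt h-\bigl(2\rho h+4\sqrt h+5\bigr)^{1/2}.\label{eq:mean}
\end{align}
If $\rho=1/10$ and $h$ exceeds an absolute constant, then
\begin{equation}\label{eq:small}
 \Prob\{S_G\le\sqrt h/4\}\le e^{-h/16}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y:=\nu_G\{z:\re X(z)>u\}$. Its mean is
\[
 p:=\frac1{\sqrt\pi}\int_u^\infty e^{-x^2}dx\ge\frac{e^{-(u+1)^2}}{\sqrt\pi}\ge e^{-u^2-2u-2}.
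\]
Its second moment is the integral over $G\times G$ of the probability that both
$\re X(z)$ and $\re X(w)$ exceed $u$. Pairs with $|K(z\overline w)|>\rho$
contribute at most $e^{-h}p$. For any other pair, $\re X(z)+\re X(w)$ is a
centered Gaussian variable of variance $1+\re K(z\overline w)\le1+\rho$. It
exceeds $2u$ with probability at most $e^{-2u^2/(1+\rho)}\le e^{-2(1-\rho)u^2}$.
Since $Y>0$ implies $S_G>u$, the Cauchy--Schwarz inequality gives
\[
 \frac1{\Prob\{S_G>u\}}\le\frac{\E Y^2}{p^2}
 \le\frac{e^{-h}}p+\frac{e^{-2(1-\rho)u^2}}{p^2}
 \le e^{4u+4}\bigl(e^{u^2-h}+e^{2\rho u^2}\bigr).
\]
This yields \eqref{eq:tail}, because $e^s+e^t\le e^{s+t+1}$ for $s,t\ge0$.

If $\E S_G<\sqrt h$, then \eqref{eq:conc} gives
$\Prob\{S_G>\sqrt h\}\le e^{-(\sqrt h-\E S_G)^2}$. Comparison with
\eqref{eq:tail} at $u=\sqrt h$ proves \eqref{eq:mean}. For $\rho=1/10$ and large
$h$ we get $\E S_G\ge\sqrt h/2$, and \eqref{eq:small} follows from
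\eqref{eq:conc}.
\end{proof}

\subsection{Large supports}

For an integer $k\ge1$, let $c_\beta$ count the ordered $k$-tuples of elements of
$\Lambda$ with sum $\beta$. Then $K^k=N^{-k}\sum_\beta c_\beta z^\beta$ and
$\sum_\beta c_\beta=N^k$. Such a tuple splits each $\beta_j$ into $k$ ordered
nonnegative parts. Parseval's identity thus gives
\begin{equation}\label{eq:count}
 \int|K|^{2k}d\nu\le N^{-k}\max_\beta c_\beta
 \le N^{-k}\max_{|\beta|=mk}\prod_{j=1}^n\binom{\beta_j+k-1}{k-1}
 \le\Bigl(\frac{k^m}N\Bigr)^k,
\end{equation}
where the last step uses $\binom{b+k-1}{k-1}\le k^b$.

\begin{proposition}\label{prop:large}
If $L:=\min\{m,\log N\}$ exceeds an absolute constant, then
\[
 \mu_\Lambda\{R_m>28/\sqrt L\}\le2e^{-L/32}.
\]
\end{proposition}

\begin{proof}
Take $k:=\max\{1,\lfloor N^{1/m}/e\rfloor\}$ and $h:=kL/2$. Then $N^{1/m}\le6k$.
Also $k^m/N\le e^{-L}$, since either $k=1$ or $k^m\le Ne^{-m}$. For $L\ge10$,
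Markov's inequality and \eqref{eq:count} give
\[
 \nu\{|K|>1/10\}\le(100e^{-L})^k\le e^{-h}.
\]
By \eqref{eq:small} and \eqref{eq:U}, we have $S>\sqrt h/4$ and $U\le2$ outside
an event of probability at most $e^{-h/16}+e^{-N}\le2e^{-L/32}$. In that case
\eqref{eq:ratio} gives $R_m(g)\le8\sqrt{6k/h}<28/\sqrt L$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}
If $N\le2$, the terms of $P_a$ have a common argument at some point of $\TT^n$.
Hence $\|P_a\|_\infty=\|a\|_1$ and $R_m\le1$. For $N=1$ we have $R_m\equiv1$,
which shows that the threshold is optimal.

\smallskip\noindent\textbf{Case 1: $3\le N\le e^{m/40}$.}
Put $\varepsilon:=N^{1/m}-1\le2(\log N)/m$, so that $9\varepsilon\le1/2$. On the
sphere, $R_m(a)>1$ implies $\|P_a\|_\infty^2<1+\varepsilon$ by \eqref{eq:basic}.
Lemma~\ref{lem:flat} gives
\[
 \mu_\Lambda\{R_m>1\}\le3(9\varepsilon)^{N-1}
 \le3\Bigl(\frac{18\log N}m\Bigr)^22^{3-N}\le\frac C{m^2}.
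\]

\noindent\textbf{Case 2: $N>e^{m/40}$.}
Now $L\ge m/40$, so Proposition~\ref{prop:large} gives
$\mu_\Lambda\{R_m>1\}\le2e^{-m/1280}$ once $m$ exceeds an absolute constant.
Increasing $C$ covers the smaller degrees.

\smallskip
The almost sure assertion follows from the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\begin{proof}
If $|\Lambda_m|\to\infty$, then $L\to\infty$ and Proposition~\ref{prop:large}
applies. Conversely, $\|P_a\|_\infty\le\sqrt N\|a\|_2$ and \eqref{eq:basic} give
$R_m\ge N^{-1/2}$ everywhere. So $R_m$ stays away from zero along any subsequence
on which $|\Lambda_m|$ is bounded.
\end{proof}

\section{The full polynomial space}

We first find the size of $S$ under hypotheses that also cover multilinear forms.
We then check them for $\M_{m,n}$.

\subsection{The upper estimate}

Write $\langle\alpha,\theta\rangle:=\sum_j\alpha_j\theta_j$. Say that a support
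$\Lambda$ has \emph{parameters} $(d,A)$, with $d\ge1$ and $A>0$, if:
\begin{enumerate}
\item[(a)] there is a set $J$ of $d$ coordinates such that every $|P_a|$ attains
its maximum on $\TT^n$ at a point with $z_j=1$ for $j\notin J$;
\item[(b)] for $\alpha$ uniform in $\Lambda$ and every $\theta\in\RR^n$, we have
$\Var\langle\alpha,\theta\rangle\le A^2\|\theta\|_\infty^2$.
\end{enumerate}

\begin{lemma}\label{lem:upper}
If $\Lambda$ has parameters $(d,A)$, then for all integers $b\ge2$ and all $u>0$,
\[
 \Prob\{S>(1+40A/b)u\}\le2b^de^{-u^2}.
\]
\end{lemma}

\begin{proof}
We may assume $b^de^{-u^2}\le1/2$. Let $\bar\alpha$ be the barycenter of
$\Lambda$. For $\theta\in[0,1)^J$, extended by zero, put
\[
 F(\theta):=N^{-1/2}\sum_{\alpha\in\Lambda}g_\alpha e^{2\pi i\langle\alpha-\bar\alpha,\theta\rangle}.
\]
By (a), $S=\sup|F|$. By (b),
$\E|F(\theta)-F(\phi)|^2\le(2\pi A\|\theta-\phi\|_\infty)^2$. Let $\theta^{(j)}$
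be $\theta$ with each coordinate truncated to $j$ digits in base $b$. It takes
$b^{jd}$ values and determines $\theta^{(j-1)}$. A union bound shows that the
inequalities
\[
 |F(\theta^{(1)})|\le u,\qquad
 |F(\theta^{(j)})-F(\theta^{(j-1)})|\le2\pi Ab^{1-j}\sqrt j\,u\quad(j\ge2)
\]
hold for all $\theta$, except with probability at most
$\sum_{j\ge1}b^{jd}e^{-ju^2}\le2b^de^{-u^2}$. Add them, using the continuity of
$F$ and $\sum_{j\ge2}jb^{1-j}\le6/b$.
\end{proof}

\subsection{Gaussian supremum asymptotics}

\begin{proposition}\label{prop:sup}
Consider supports of degree $m\to\infty$ with parameters $(d,A)$ depending on
$m$, and put $H:=d\log A$. Suppose that $A\to\infty$ and
\begin{equation}\label{eq:volume}
 \nu\{|K|>1/\log m\}\le e^{-(1-o(1))H}.
\end{equation}
Then $S/\sqrt H\to1$ in probability, and for each fixed $x>1$,
\[
 \log\Prob\{S>x\sqrt H\}=-(x^2-1+o(1))H.
\]
\end{proposition}

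\begin{proof}
Take $b:=\lceil A\log A\rceil$, so that $A/b\to0$ and $b^d=e^{(1+o(1))H}$.
Lemma~\ref{lem:upper}, with $u=x\sqrt H/(1+40A/b)$, gives
$\Prob\{S>x\sqrt H\}\le e^{-(x^2-1+o(1))H}$. Next apply Lemma~\ref{lem:second}
with $\rho=1/\log m$ and $h=(1-o(1))H$. Inequality \eqref{eq:tail} at
$u=x\sqrt H$ is the matching lower bound. Inequality \eqref{eq:mean} gives
$\E S\ge(1-o(1))\sqrt H$, so $\Prob\{S<(1-\varepsilon)\sqrt H\}\to0$ for each
$\varepsilon>0$ by \eqref{eq:conc}.
\end{proof}

The numerator in \eqref{eq:ratio} is easier. Integrating \eqref{eq:conc} gives
$\Var U\le2/N$, and hence
\[
 \Gamma(1+q_m/2)^{1/q_m}=(\E U^{q_m})^{1/q_m}\le(\E U^2)^{1/2}\le\E U+\sqrt{2/N}.
\]
As $\E U\le1$, it follows that $\E U\to1$ when $m,N\to\infty$. So for fixed
$\varepsilon>0$ and all large $m$ and $N$,
\begin{equation}\label{eq:U2}
 \Prob\{|U-1|>\varepsilon\}\le2e^{-\varepsilon^2N/4}.
\end{equation}

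\subsection{The covariance of the exponents}\label{sec:cov}

For the rest of this section, let $\Lambda=\M_{m,n}$ with $n\ge2$, and put
\[
 d:=n-1,\qquad A:=\sqrt{m+m^2/n},\qquad H:=d\log A=H_{m,n}.
\]
Condition (a) holds by homogeneity. For (b), let $W$ be uniform on the simplex
$\{w\in[0,1]^n:\sum_jw_j=1\}$. Dirichlet's integral
$\E W^\beta=(n-1)!\,\beta!/(|\beta|+n-1)!$ gives
\begin{equation}\label{eq:dirichlet}
 \E\,\frac{m!}{\alpha!}W^\alpha=\frac1N\quad(|\alpha|=m),\qquad
 \E\langle W,\theta\rangle^2=\frac{(\sum_j\theta_j)^2+\sum_j\theta_j^2}{n(n+1)}
 \le\bar\theta^{\,2}+\frac{\|\theta\|_\infty^2}n,
\end{equation}
where $\bar\theta:=\frac1n\sum_j\theta_j=\E\langle W,\theta\rangle$. The first
identity is the classical fact that a uniform $\alpha$ arises by choosing $W$ and
then counting the outcomes of $m$ independent draws from $W$. Conditioning on
$W$, we obtain (b):
\[
 \Var\langle\alpha,\theta\rangle\le m\|\theta\|_\infty^2+m^2\Var\langle W,\theta\rangle
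 \le A^2\|\theta\|_\infty^2 .
\]

\subsection{A covariance estimate in every dimension}

\begin{lemma}\label{lem:volume}
Condition \eqref{eq:volume} holds for $\M_{m,n}$, uniformly in $n\ge2$.
\end{lemma}

\begin{proof}
Put $t:=m/n$ and $\tau:=(1+t)^{1+t}/t^t$. For $1\le k\le n$ let
\[
 D_k:=\prod_{i=1}^{k-1}\Bigl(1+\frac{kt}i\Bigr)=\frac{\Gamma(k+kt)}{kt\,\Gamma(k)\Gamma(kt)},
\]
so that $D_n=N$. In \eqref{eq:count} we have
$\binom{\beta_j+k-1}{k-1}=\prod_{i<k}(1+\beta_j/i)$, and the $\beta_j$ have
average $kt$. The arithmetic--geometric mean inequality, applied for each $i$,
gives $\int|K|^{2k}d\nu\le D_k^n/N^k$.

Stirling's formula \cite[(5.6.1)]{NIST} states that
$\Gamma(x)=\sqrt{2\pi}\,x^{x-1/2}e^{-x+\omega(x)}$ with $0<\omega(x)<1/(12x)$ for
all $x>0$. Therefore
\[
 D_k=\frac{\tau^k\,e^{\omega(k+kt)-\omega(k)-\omega(kt)}}{\sqrt{2\pi kt(1+t)}}.
\]
Since $nt(1+t)=A^2$ and $e^{1/12}<\sqrt{2\pi}<3e^{-1/6}$, we get
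\begin{equation}\label{eq:stirling}
 D_k\le\sqrt{\frac nk}\,\frac{\tau^k}A,\qquad
 \frac{\tau^n}{3A}\le N\le\frac{\tau^n}A .
\end{equation}
The powers of $\tau$ cancel in $D_k^n/N^k$, leaving
\[
 \int|K|^{2k}d\nu\le3^k(n/k)^{n/2}A^{k-n}.
\]
For $m\ge3$, take $\rho:=1/\log m$ and $k:=\lceil\rho n\rceil$. Markov's
inequality gives
\[
 \nu\{|K|>\rho\}\le\rho^{-2k}\int|K|^{2k}d\nu\le(3\rho^{-3}A^\rho)^n\,e^{-H}.
\]
The first factor is $e^{o(H)}$ uniformly in $n$, because $n\le2d$ and
$A\ge\sqrt m$.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}
Uniformity in $n$ is equivalent to validity along every sequence $n=n_m\ge2$, so
fix such a sequence. By Section~\ref{sec:cov} and Lemma~\ref{lem:volume},
Proposition~\ref{prop:sup} applies. Put $V:=S/\sqrt H$. Then
$\widetilde R_m(g)=U/V$ by \eqref{eq:ratio}, and (i) follows from \eqref{eq:U2}.

For (ii), fix $0<\varepsilon<1-y$. With
$\delta:=\Prob\{|U-1|>\varepsilon\}$,
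\[
 \Prob\Bigl\{V>\frac{1+\varepsilon}y\Bigr\}-\delta\le\Prob\Bigl\{\frac UV<y\Bigr\}
 \le\Prob\Bigl\{V>\frac{1-\varepsilon}y\Bigr\}+\delta .
\]
The monomials $z_j^iz_n^{m-i}$ with $j<n$ and $1\le i\le m$ show that $N\ge md$,
while $H\le d\log(m+1)$. Thus $N/H\to\infty$, and \eqref{eq:U2} makes $\delta$
negligible compared with any fixed power of $e^{-H}$. Apply
Proposition~\ref{prop:sup} to both sides and let $\varepsilon\to0$.

For fixed $n$, the last assertion follows from $H\sim(n-1)\log m$ and
$N^{1/m}\to1$.
\end{proof}

\section{The real case}\label{sec:real}

Here $\Lambda=\M_{m,n}$, and $\xi:=\sqrt2\re g$ is a standard real Gaussian
vector. Its direction has law $\mu^\RR_{m,n}$.

\subsection{Fixed dimension}

\begin{lemma}\label{lem:real}
For $s>0$, the variable $B:=\|P_\xi\|_{\infty,\RR}/\sqrt N$ satisfies
$\Prob\{B\le s\}\le s$ and $\Prob\{B\ge4^n/s\}\le s$.
\end{lemma}

\begin{proof}
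The first bound holds because $P_\xi(1,\dots,1)/\sqrt N$ is a standard real
Gaussian variable. For the second it suffices to show $\E B\le4^n$.

Let $Y_0,\dots,Y_m$ be independent symmetric random vectors in a
finite-dimensional normed space, with partial sums $\Sigma_0,\dots,\Sigma_m$.
L\'evy's inequality \cite[Proposition~2.3]{LT} gives
$\E\max_k\|\Sigma_k\|\le2\E\|\Sigma_m\|$. For $0\le t\le1$, the vector
$\sum_it^iY_i=\sum_{k<m}(t^k-t^{k+1})\Sigma_k+t^m\Sigma_m$ is a convex
combination of the partial sums. Applying this also to the vectors $(-1)^iY_i$,
we obtain
\[
 \E\sup_{|t|\le1}\Bigl\|\sum_it^iY_i\Bigr\|\le4\,\E\Bigl\|\sum_iY_i\Bigr\|.
\]
Take for $Y_i$ the coefficient of $x_j^i$ in $P_\xi(x_1,\dots,x_j,1,\dots,1)$,
with the supremum norm on $[-1,1]^{j-1}$. Thus setting $x_j=1$ lowers the
expected supremum by a factor of at most $4$. After $n$ steps,
$\sqrt N\,\E B\le4^n\E|P_\xi(1,\dots,1)|\le4^n\sqrt N$.
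\end{proof}

\subsection{Growing dimension}

\begin{proposition}\label{prop:real}
There is an absolute constant $C$ such that, for all $m\ge2$ and all $n\ge C$,
\[
 \mu^\RR_{m,n}\bigl\{R_m^\RR>C\sqrt{1/m+1/n}\bigr\}\le2e^{-n/800}.
\]
\end{proposition}

\begin{proof}
Let $G:=\{-1,1\}^n$. For $x\in G$, \eqref{eq:dirichlet} and the multinomial
theorem give
\[
 |K(x)|=|\E\langle W,x\rangle^m|\le\E\langle W,x\rangle^2\le\bar x^2+1/n .
\]
Hoeffding's inequality \cite[Theorem~2.8]{BLM} states that
$\nu_G\{|\bar x|>s\}\le2e^{-ns^2/2}$. With $s^2=1/20$, it shows that
$\nu_G\{|K|>1/10\}\le e^{-n/50}$ for large $n$. By \eqref{eq:small} and
\eqref{eq:U}, we have $S_G>\frac14\sqrt{n/50}$ and $U\le2$ outside an event of
probability at most $2e^{-n/800}$. Since $\re P_g=P_{\re g}$ on $G$ and
$N^{1/m}\le e(1+n/m)$, we then have
\[
 R_m^\RR(\xi)=R_m^\RR(\re g)\le N^{1/(2m)}U/S_G\le C\sqrt{1/m+1/n}.\qedhere
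\]
\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}
For $n=1$ the ratio equals $1$. For fixed $n\ge2$ we have $N\to\infty$ and
$N^{1/m}\to1$. So $\|\xi\|_{q_m}/\sqrt N\to1$ in probability, by \eqref{eq:basic}
and the law of large numbers. Given $0<\varepsilon<1$, Lemma~\ref{lem:real} with
$s=\varepsilon/3$ shows that $4^{-n}s/2\le R_m^\RR(\xi)\le2/s$ with probability
at least $1-\varepsilon$ for all large $m$.

If $n_m\not\to\infty$, then $n_m$ is constant along a subsequence, and this bound
rules out convergence to zero. If $n_m\to\infty$, apply
Proposition~\ref{prop:real}.
\end{proof}

\section{Proof of Theorem E}

\begin{proof}
In \eqref{eq:stirling} we now have $\tau\to4$ and $A\sim\sqrt{2m}$. Hence
$N^{1/(2m)}\to2$ and $H\sim\frac12m\log m$. Insert these in
Theorem~\ref{C}(i).
\end{proof}

\section{A multilinear counterpart}

\begin{proof}[Proof of Theorem~\ref{F}]
The form $T_a$ is an $m$-homogeneous polynomial in $mn$ variables, supported on
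the $N=n^m$ monomials $z^{(1)}_{i_1}\cdots z^{(m)}_{i_m}$, and its ratio $R_m$ is
$R^{\mathrm{ML}}_{m,n}$. Rotating a block does not change $|T_a|$, so (a) holds
with $d=m(n-1)$. For a uniform exponent, $\langle\alpha,\theta\rangle$ is a sum
of $m$ independent terms bounded by $\|\theta\|_\infty$, so (b) holds with
$A=\sqrt m$. Thus $H=\frac{n-1}2\,m\log m$.

The kernel $K$ is the product of the $m$ block averages
$\frac1n\sum_jz^{(r)}_j$. Apply the first inequality of \eqref{eq:count} to each
block, with $k=m$. The largest multinomial coefficient has parts differing by at
most one, so Stirling's formula gives
\[
 \int|K|^{2m}d\nu\le\Bigl(n^{-m}\max_{\beta\in\M_{m,n}}\frac{m!}{\beta!}\Bigr)^m
 \le\bigl(C_nm^{-(n-1)/2}\bigr)^m=C_n^me^{-H}.
\]
Therefore $\nu\{|K|>1/\log m\}\le(C_n\log^2m)^me^{-H}$, and \eqref{eq:volume}
holds. By Proposition~\ref{prop:sup}, \eqref{eq:ratio} and \eqref{eq:U2},
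$\sqrt H\,R^{\mathrm{ML}}_{m,n}\to\sqrt n$ in measure, as claimed.
\end{proof}

\end{document}
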